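\documentclass[12pt, a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\Nus}{\mathrm{Nu}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{A power-law lower bound for the heat transport in steady horizontal convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study steady two-dimensional Boussinesq flows in a container whose horizontal surface is heated unevenly and whose other walls are insulated. We prove that the Nusselt number of every such flow satisfies
$\Nus \geq c \min\{\Ra^{1/5}, (\Pra^6 \Ra)^{2/23}\}$.
Thus, at each fixed Prandtl number, the heat transport grows at least like a power of the Rayleigh number. The walls may be no-slip, and nothing is assumed about the shape or the stability of the flow. We obtain the same power for the side-heated cavity.

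\textit{Key Words and Phrases.} Horizontal convection, Boussinesq equations, Nusselt number, Averaging along streamlines.

2020 \textit{Mathematics Subject Classification Numbers.} 35Q35, 76R10, 35B45.
\end{abstract}

\section{Introduction}

This paper concerns the behavior, as $\Ra \to \infty$, of the solutions of the steady Boussinesq system
\begin{align} \label{B} \tag{B}
\begin{cases}
\Pra^{-1} (u \cdot \nabla) u + \nabla p = \Delta u - \Ra \, T e_2, \quad \dv u = 0 & \text{ in } \Omega, \\
u \cdot \nabla T = \Delta T & \text{ in } \Omega, \\
T = g & \text{ on } S, \\
\partial_n T = 0 & \text{ on } \partial \Omega \setminus S.
\end{cases}
\end{align}

Here $\Omega$ is a bounded domain in the $(x,y)$-plane, the coordinate $y$ is the depth, and $S \subset \{y = 0\}$ is the surface of the fluid. The unknowns are the velocity $u$, the pressure $p$ and the temperature $T$. The Rayleigh and Prandtl numbers $\Ra$ and $\Pra$ are positive constants, and $g$ is a non-constant function with values in $[0,1]$. The boundary is impermeable. It is no-slip, except that flat parts of it may be stress-free.

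Problem \eqref{B} is known as \emph{horizontal convection}. It is a basic model for the part of the ocean circulation that is driven by heating and cooling at the surface; see \cite{HG}. Following \cite{PY, RCLY}, we measure the heat transport by the Nusselt number
\begin{equation} \label{Nu}
\Nus = \int_\Omega |\nabla T|^2 \Big/ \int_\Omega |\nabla T_0|^2,
\end{equation}
where $T_0$ is the harmonic function with the same boundary conditions as $T$. For a regular solution the numerator equals $\int_S g \, \partial_n T$. A lower bound for $\Nus$ is therefore also a lower bound for the heat $\int_S (\partial_n T)_+$ that enters the fluid.

How much heat such a flow must carry is an old question. Sandstr\"om \cite{Sa} inferred from experiments that heating and cooling at one level cannot sustain a substantial circulation. Jeffreys \cite{J} pointed out that the fluid cannot stay at rest either. Rossby \cite{R} proposed the law $\Nus \sim \Ra^{1/5}$ on the basis of a boundary layer argument; see \cite{CHL} for asymptotic and numerical support at infinite Prandtl number.

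The rigorous results are mainly upper bounds. Paparella and Young \cite{PY} showed that $\int_\Omega |\nabla u|^2 \leq C \, \Ra$. Siggers, Kerswell and Balmforth \cite{SKB} obtained the bound $C \, \Ra^{1/3}$ for the heat transport, and the constant was improved in \cite{RBLY}. In the other direction, Dirichlet's principle gives $\Nus \geq 1$. F\"oldes and Park \cite{FP} have recently proved a lower bound for a different problem, Rayleigh--B\'enard convection with a stochastic force. We know of no published result showing that the Nusselt number of \eqref{B} is unbounded as $\Ra \to \infty$ with $\Pra$ fixed, even along a single family of solutions.

Here we prove that it is unbounded along every family. All weak solutions of \eqref{B} satisfy
\begin{equation} \label{intro}
\Nus \geq c \min \big\{ \Ra^{1/5}, \, (\Pra^6 \Ra)^{2/23} \big\},
\end{equation}
with $c > 0$ depending only on $\Omega$ and $g$. The precise statement, Theorem \ref{main}, also shows that this much thermal dissipation occurs in a thin layer below the surface. The first entry of the minimum is Rossby's law. At fixed $\Pra$ we obtain only the exponent $2/23$, so that law itself is not proved there. Our argument is restricted to steady flows in two dimensions.

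The difficulty is inertia. The bound of \cite{PY} allows velocities of order $\Ra^{1/2}$. If the momentum equation is tested with a fixed function concentrated at depth $d$, the available estimate for the inertial term is $C/(\Pra \, d)$ times the buoyancy term. This says nothing when $d$ is small.

We use instead that the velocity is a Hamiltonian vector field. Its Hamiltonian is the stream function $\psi$, and $u \cdot \nabla$ annihilates every function of $\psi$. We write the variation of $g$ as the integral of a Jacobian, and split this integral with a cut-off function of $\psi/t$, where $1 \ll t \ll \Ra^{1/2}$. Where $|\psi| > t$, advection is strong, and the heat equation controls the contribution to the Jacobian. Where $|\psi| < 2t$, the kinetic energy is $O(t \, \Ra^{1/2})$ rather than $O(\Ra)$, and the momentum equation becomes usable.

Several ingredients come from earlier work. Averaging along closed streamlines underlies the Prandtl--Batchelor theorem \cite{B56} and the theory of Freidlin and Wentzell \cite{FW}. Test functions adapted to the separatrices of a given flow appear in \cite{FaP}. The estimate \eqref{L2} below is the truncation estimate for elliptic equations with $L^1$ data \cite{BG}. Sun and Zhang \cite{SZ} and Zhang \cite{Z} test the steady vorticity equation with truncations of the stream function and with cut-off functions that are constant on streamlines. Lemma \ref{inner} is close in spirit to the fact that a steady Euler flow with finite Dirichlet integral has constant pressure along a no-slip wall; see \cite{A, KPR}. The proofs below use only standard facts of functional analysis and Sobolev spaces.

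The plan is the following. Section 2 contains the assumptions, the existence and basic bounds of weak solutions, and an estimate of the velocity on the set where $\psi$ is small. In Section 3 we introduce the test functions, state the main result and deduce it from Lemmas \ref{outer} and \ref{inner}. These lemmas are proved in Sections 4 and 5. Section 6 treats the side-heated cavity.

\subsection*{Notation}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $\{F, G\} = F_x G_y - F_y G_x$. The letters $c$ and $C$ denote positive constants that depend only on $\Omega$, $S$ and $g$. They never depend on $\Ra$, $\Pra$ or the solution.

\section{Preliminaries}

\subsection{The container}

In Sections 2--5 we make the following assumptions.

\begin{itemize}
\item[(H1)] $\Omega$ is a bounded, simply connected Lipschitz domain contained in $\{y > 0\}$, and $S = (0, \ell) \times \{0\} \subset \partial \Omega$.

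\item[(H2)] $g : [0, \ell] \to [0,1]$ is Lipschitz continuous and not constant.

\item[(H3)] The stress-free part $\Sigma$ of $\partial \Omega$ is a finite, possibly empty, union of open line segments. The rest of $\partial \Omega$ is no-slip.
\end{itemize}

By (H1), if $I$ is an interval with $\bar I \subset (0, \ell)$, then $I \times (0, r) \subset \Omega$ for all small $r > 0$.

We describe the velocity by its stream function, setting
\[
u = (\psi_y, -\psi_x), \qquad \omega = \Delta \psi, \qquad N = \|D^2 \psi\|_2 = \|\nabla u\|_2,
\]
where $\psi$ belongs to
\[
\mathcal V = \{ \psi \in H^2(\Omega) \cap H^1_0(\Omega) \mid \nabla \psi = 0 \text{ on } \partial \Omega \setminus \Sigma \}.
\]
Note that $u \cdot \nabla F = \{F, \psi\}$. Since $\int_\Omega \nabla \psi = 0$, the Poincar\'e and Sobolev inequalities give
\begin{equation} \label{Sob}
\|\psi\|_{H^2(\Omega)} + \|\nabla \psi\|_4 \leq C N.
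\end{equation}

By density of smooth functions, for $1 < q < \infty$ and $q' = q/(q-1)$,
\begin{equation} \label{Jac}
\int_\Omega \{F, G\} = 0 \quad \text{ for all } F \in W^{1,q}_0(\Omega) \text{ and } G \in W^{1,q'}(\Omega).
\end{equation}
We have $\psi \in W^{1,q}_0(\Omega)$ for every $q < \infty$. Hence $\int_\Omega u \cdot \nabla G = 0$ whenever $G \in W^{1,r}(\Omega)$ for some $r > 1$. This applies in particular to a product of two functions in $H^1(\Omega)$.

\subsection{Weak solutions of \eqref{B}}

A pair $(\psi, T) \in \mathcal V \times H^1(\Omega)$ is a \emph{weak solution} of \eqref{B} if $T = g$ on $S$ and
\begin{align}
\int_\Omega D^2 \psi : D^2 \eta + \frac{1}{\Pra} \int_\Omega \omega \, u \cdot \nabla \eta + \Ra \int_\Omega T_x \, \eta &= 0, \label{mom} \\
\int_\Omega \nabla T \cdot \nabla \theta + \int_\Omega \theta \, u \cdot \nabla T &= 0 \label{heat}
\end{align}
for all $\eta \in \mathcal V$ and all $\theta \in H^1(\Omega)$ that vanish on $S$. Equation \eqref{mom} is the usual weak form of the momentum equation with the test field $v = (\eta_y, -\eta_x)$. Indeed, $(u \cdot \nabla) u = \nabla |u|^2/2 - \omega \nabla \psi$, so that
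\begin{equation} \label{inertia}
\int_\Omega \omega \, u \cdot \nabla \eta = \int_\Omega (u \cdot \nabla) u \cdot v = - \int_\Omega u \otimes u : \nabla v.
\end{equation}

The next proposition is standard, and \eqref{PY} is the bound of \cite{PY}. We include the short proof.

\begin{prop} \label{basic}
For all $\Ra, \Pra > 0$, problem \eqref{B} has a weak solution. Every weak solution satisfies $0 \leq T \leq 1$, $\Nus \geq 1$ and
\begin{equation} \label{PY}
N^2 \leq C \, \Ra.
\end{equation}
\end{prop}

\begin{proof}
Let $\psi \in \mathcal V$ be arbitrary. The second term of \eqref{heat} is bounded and skew-symmetric on $H^1(\Omega)$. By the Lax--Milgram lemma, \eqref{heat} has a unique solution $T = T[\psi]$ with $T = g$ on $S$. Taking $\theta = (T-1)_+$ and $\theta = (-T)_+$ shows that $0 \leq T \leq 1$. If $T' = T[\psi']$ and $u'$ is the velocity of $\psi'$, then
\[
\|\nabla (T - T')\|_2^2 = \int_\Omega T' \, (u - u') \cdot \nabla (T - T'),
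\]
and so $\|\nabla (T - T')\|_2 \leq \|u - u'\|_2$.

Define $\mathcal K \psi \in \mathcal V$ by
\[
\int_\Omega D^2 (\mathcal K \psi) : D^2 \eta = - \frac{1}{\Pra} \int_\Omega \omega \, u \cdot \nabla \eta + \Ra \int_\Omega T[\psi] \, \eta_x \quad \text{ for all } \eta \in \mathcal V.
\]
By \eqref{inertia}, $\mathcal K \psi$ depends continuously on $u \in L^4(\Omega)$. Hence $\mathcal K : \mathcal V \to \mathcal V$ is continuous and compact. If $\psi = s \mathcal K \psi$ with $s \in [0,1]$, the choice $\eta = \psi$ gives $N \leq C \, \Ra$. Schaefer's fixed point theorem now yields a weak solution.

Let $(\psi, T)$ be any weak solution. Since $T_0$ minimizes the Dirichlet integral among the functions equal to $g$ on $S$, we have $\Nus \geq 1$. Taking $\eta = \psi$ in \eqref{mom} and $\theta = y$ in \eqref{heat}, we get
\[
N^2 = - \Ra \int_\Omega u_2 T \quad \text{ and } \quad \int_\Omega u_2 T = \int_\Omega T_y = \int_{\partial \Omega} T n_2.
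\]
As $0 \leq T \leq 1$, this proves \eqref{PY}.
\end{proof}

In the rest of Sections 2--5, $(\psi, T)$ is an arbitrary weak solution of \eqref{B}.

\subsection{The set where the stream function is small}

\begin{lem} \label{trunc}
Let $s > 0$. If $X \in L^2(\Omega; \mathbb R^2)$ and $\dv X \in L^1(\Omega)$, then
\begin{equation} \label{X}
\Big| \int_{\{|\psi| < s\}} X \cdot \nabla \psi \Big| \leq s \, \|\dv X\|_1.
\end{equation}
In particular,
\begin{align}
\int_{\{|\psi| < s\}} |\nabla \psi|^2 &\leq C s N, \label{L2} \\
\int_{\{|\psi| < s\}} |\nabla \psi|^4 &\leq C s N^3. \label{L4}
\end{align}
\end{lem}

\begin{proof}
Set $H(r) = \max\{-s, \min\{r, s\}\}$ and choose $\psi_j \in C_c^\infty(\Omega)$ converging to $\psi$ in $H^1(\Omega)$. The functions $H(\psi_j)$ are Lipschitz continuous, compactly supported and bounded by $s$. Hence $|\int_\Omega X \cdot \nabla H(\psi_j)| \leq s \|\dv X\|_1$. They converge weakly in $H^1(\Omega)$ to $H(\psi)$, whose gradient is $\mathbf 1_{\{|\psi| < s\}} \nabla \psi$. This gives \eqref{X}.

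For \eqref{L2} and \eqref{L4}, take $X = \nabla \psi$ and $X = |\nabla \psi|^2 \nabla \psi$, and use \eqref{Sob}.
\end{proof}

\section{Main result}

\subsection{The test functions}

By (H2), we may fix $\varphi \in C_c^\infty((0, \ell))$ such that
\[
\int_0^\ell \varphi \, g' \, dx = 1.
\]
We fix an open interval $I$ with $\supp \varphi \subset I$ and $\bar I \subset (0, \ell)$. We then fix a positive number $d_0 \leq \min\{1, |I|\}$ such that $I \times (0, 3 d_0) \subset \Omega$.

Let $k \in C_c^\infty((1,2))$ be nonnegative with integral one, and set $K(r) = \int_r^\infty k$. For $d \in (0, d_0]$ we define
\[
\Lambda_d(x,y) = \varphi(x) K(y/d), \qquad \lambda_d(x,y) = - \partial_y \Lambda_d(x,y) = \frac{1}{d} \, \varphi(x) k(y/d).
\]
Thus $\Lambda_d$ equals $\varphi$ on $S$ and vanishes for $y \geq 2d$, while $\lambda_d \in C_c^\infty(\Omega)$.

\begin{lem} \label{one}
For all $d \in (0, d_0]$,
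\[
\int_\Omega \{\Lambda_d, T\} = \int_\Omega \big( \lambda_d T_x + \partial_x \Lambda_d \, T_y \big) = 1.
\]
\end{lem}

\begin{proof}
Integration by parts in the rectangle $I \times (0, 3d)$ gives
\[
\int_\Omega \partial_x \Lambda_d \, T_y = - \int_0^\ell \varphi' g \, dx + \int_\Omega \partial_x \lambda_d \, T = 1 - \int_\Omega \lambda_d T_x. \qedhere
\]
\end{proof}

Finally, we fix $h \in C_c^\infty((-2,2))$ with $0 \leq h \leq 1$ and $h = 1$ on $[-1,1]$. For $t > 0$ we set
\[
h_t = h(\psi/t).
\]
This cut-off function depends on the solution, and it satisfies
\begin{equation} \label{first}
u \cdot \nabla h_t = 0 \quad \text{ in } \Omega.
\end{equation}

\subsection{Main result}

Set
\[
\delta = \max \big\{ \Ra^{-1/5}, \, (\Pra^6 \Ra)^{-2/23} \big\}.
\]

\begin{thm} \label{main}
Assume {\rm (H1)--(H3)}. There exist constants $c > 0$ and $A \geq 1$, depending only on $\Omega$, $S$ and $g$, with the following property. For all $\Ra, \Pra > 0$, every weak solution of \eqref{B} satisfies
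\begin{equation} \label{layer}
\int_{\Omega \cap \{y < 2d\}} |\nabla T|^2 \geq \frac{c}{d} \quad \text{ whenever } A \delta \leq d \leq d_0,
\end{equation}
and
\begin{equation} \label{lower}
\Nus \geq c \min \big\{ \Ra^{1/5}, \, (\Pra^6 \Ra)^{2/23} \big\}.
\end{equation}
\end{thm}

The proof rests on two lemmas. The first concerns the region $\{|\psi| > t\}$ and uses only the heat equation.

\begin{lem} \label{outer}
For all $t > 0$ and $\Lambda \in C^1(\overline \Omega)$,
\[
\Big| \int_\Omega (1 - h_t) \{\Lambda, T\} \Big|
\leq C \, \|\nabla T\|_{L^2(\Omega \cap \supp \Lambda)} \Big( \frac{\|\nabla \Lambda\|_2}{t} + \frac{N^{1/2} \|\Lambda\|_\infty}{t^{3/2}} \Big).
\]
\end{lem}

The second concerns the region $\{|\psi| < 2t\}$ and uses the momentum equation.

\begin{lem} \label{inner}
For all $t > 0$ and $d \in (0, d_0]$,
\[
\Big| \int_\Omega h_t \lambda_d T_x \Big|
\leq \frac{C}{\Ra} \Big( \frac{N}{d^{5/2}} + \frac{N^2}{t d} + \frac{N^{5/2}}{t^{3/2} d^{1/2}} + \frac{N^{3/2} t^{1/2}}{\Pra \, d^{7/4}} \Big).
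\]
\end{lem}

We postpone their proofs to Sections 4 and 5, and first derive the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Let $A, M \geq 1$ be constants to be chosen. Let $A \delta \leq d \leq d_0$, and set
\[
E_d = \int_{\Omega \cap \{y < 2d\}} |\nabla T|^2, \qquad t = M \, \Ra^{1/6} d^{-1/3}.
\]
Since $d \leq 1$, we have $\Ra \, d^4 \geq \Ra \, d^5 \geq A^5$. Also $d^{23/12} \geq A^{23/12} (\Pra^6 \Ra)^{-1/6}$. It follows that
\begin{equation} \label{sizes}
\begin{gathered}
\frac{1}{\Ra^{1/2} d^{5/2}} \leq A^{-5/2}, \qquad \frac{1}{t d} \leq \frac{1}{M}, \qquad \frac{\Ra^{1/4}}{t^{3/2} d^{1/2}} = M^{-3/2}, \\
\frac{t^{1/2}}{\Pra \, \Ra^{1/4} d^{7/4}} = \frac{M^{1/2}}{(\Pra^6 \Ra)^{1/6} d^{23/12}} \leq M^{1/2} A^{-23/12}.
\end{gathered}
\end{equation}

By Lemma \ref{one},
\begin{equation} \label{split}
1 = \int_\Omega (1 - h_t) \{\Lambda_d, T\} + \int_\Omega h_t \, \partial_x \Lambda_d \, T_y + \int_\Omega h_t \lambda_d T_x =: J_1 + J_2 + J_3.
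\end{equation}

We have $\|\Lambda_d\|_\infty \leq C$ and $\|\nabla \Lambda_d\|_2 \leq C d^{-1/2}$. Lemma \ref{outer}, together with \eqref{PY} and \eqref{sizes}, gives
\[
|J_1| \leq C (d E_d)^{1/2} \Big( \frac{1}{t d} + \frac{\Ra^{1/4}}{t^{3/2} d^{1/2}} \Big) \leq C (d E_d)^{1/2}.
\]
Since $\|\partial_x \Lambda_d\|_2 \leq C d^{1/2}$, the Cauchy--Schwarz inequality gives
\[
|J_2| \leq C (d E_d)^{1/2}.
\]
Lemma \ref{inner}, again with \eqref{PY} and \eqref{sizes}, gives
\[
|J_3| \leq C \big( A^{-5/2} + M^{-1} + M^{-3/2} + M^{1/2} A^{-23/12} \big).
\]
The constants $C$ do not depend on $A$ or $M$. We choose first $M$ and then $A$ so large that $|J_3| \leq 1/2$. Then \eqref{split} yields $1/2 \leq C (d E_d)^{1/2}$, which is \eqref{layer}.

If $A \delta \leq d_0$, then \eqref{lower} follows from \eqref{layer} with $d = A \delta$. If $A \delta > d_0$, then $\Nus \geq 1 > d_0/(A \delta)$, and \eqref{lower} holds as well.
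\end{proof}

\section{Proof of Lemma \ref{outer}}

Since $\psi \in H^1_0(\Omega)$ and $h = 1$ near the origin, both
\[
F = (1 - h_t) \Lambda \quad \text{ and } \quad \theta = \frac{1}{t} \, h'(\psi/t) \, \Lambda
\]
belong to $H^1_0(\Omega)$. No boundary condition on $\Lambda$ is needed for this. By the chain rule,
\[
\{F, T\} = (1 - h_t) \{\Lambda, T\} - \theta \{\psi, T\} = (1 - h_t) \{\Lambda, T\} + \theta \, u \cdot \nabla T.
\]
We integrate this identity and use \eqref{Jac} and then \eqref{heat} to obtain
\begin{equation} \label{exact}
\int_\Omega (1 - h_t) \{\Lambda, T\} = - \int_\Omega \theta \, u \cdot \nabla T = \int_\Omega \nabla \theta \cdot \nabla T.
\end{equation}
The function $\theta$ vanishes outside $\supp \Lambda$, and
\[
|\nabla \theta| \leq \frac{C}{t} |\nabla \Lambda| + \frac{C}{t^2} |\Lambda| \, |\nabla \psi| \, \mathbf 1_{\{|\psi| < 2t\}}.
\]
By \eqref{L2} with $s = 2t$,
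\[
\|\nabla \theta\|_2 \leq C \big( t^{-1} \|\nabla \Lambda\|_2 + t^{-3/2} N^{1/2} \|\Lambda\|_\infty \big).
\]
The lemma follows from \eqref{exact} and the Cauchy--Schwarz inequality. \qed

\section{Proof of Lemma \ref{inner}}

We begin with an estimate for a general weight, which will also serve in Section 6.

\begin{lem} \label{weight}
Let $\lambda \in C_c^\infty(\Omega)$, let $m > 0$ satisfy $|\lambda| \leq m$, and let $t > 0$. Set $B = \supp \lambda \cap \{|\psi| < 2t\}$. Then
\begin{align*}
\Ra \, \Big| \int_\Omega h_t \lambda T_x \Big|
\leq C N \Big( \|\Delta \lambda\|_2 &+ \frac{\|\nabla \lambda\|_4^2}{m} + \frac{m N}{t} \\
&+ \frac{m}{t^2} \|\nabla \psi\|_{L^4(B)}^2 + \frac{1}{\Pra} \|u \cdot \nabla \lambda\|_{L^2(B)} \Big).
\end{align*}
\end{lem}

\begin{proof}
Set $\eta = h_t \lambda$. Since $\nabla \psi \in L^4(\Omega)$, the function $\eta$ is in $H^2(\Omega)$. It has compact support. Hence $\eta \in \mathcal V$ and $\int_\Omega D^2 \psi : D^2 \eta = \int_\Omega \omega \Delta \eta$. By \eqref{first}, $u \cdot \nabla \eta = h_t \, u \cdot \nabla \lambda$. Therefore \eqref{mom} gives
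\[
\Ra \, \Big| \int_\Omega \eta \, T_x \Big| \leq \|\omega\|_2 \Big( \|\Delta \eta\|_2 + \frac{1}{\Pra} \|u \cdot \nabla \lambda\|_{L^2(B)} \Big).
\]
Next,
\[
\Delta \eta = h_t \Delta \lambda + \frac{1}{t} \, h'(\psi/t) \big( 2 \nabla \psi \cdot \nabla \lambda + \lambda \omega \big) + \frac{1}{t^2} \, h''(\psi/t) \, \lambda |\nabla \psi|^2.
\]
Using $2 t^{-1} |\nabla \psi| |\nabla \lambda| \leq m^{-1} |\nabla \lambda|^2 + m t^{-2} |\nabla \psi|^2$, we find that
\[
|\Delta \eta| \leq C \Big( |\Delta \lambda| + \frac{|\nabla \lambda|^2}{m} + \frac{m |\omega|}{t} + \frac{m}{t^2} |\nabla \psi|^2 \, \mathbf 1_B \Big).
\]
Since $\|\omega\|_2 \leq C N$, the claim follows.
\end{proof}

Near the surface, \eqref{L2} and \eqref{L4} can be improved. The only boundary condition used for this is $\psi = 0$ on $S$, so the surface may be no-slip or stress-free.

\begin{lem} \label{near}
Let $s > 0$ and $d \in (0, d_0]$, and set
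\[
P = \big( \supp \varphi \times [d, 2d] \big) \cap \{|\psi| < s\}.
\]
Then
\begin{align}
\int_P \psi_x^2 &\leq C s \, d^{1/2} N, \label{near2} \\
\int_P |\nabla \psi|^4 &\leq C \big( s \, d \, N^3 + s^4 d^{-3} \big). \label{near4}
\end{align}
\end{lem}

\begin{proof}
Set $R = I \times (d/2, 3d)$. Choose $\zeta \in C_c^\infty(R)$ such that $0 \leq \zeta \leq 1$, $\zeta = 1$ on $\supp \varphi \times [d, 2d]$, $|\zeta_x| \leq C$ and $|\zeta_y| \leq C/d$.

For $X = (\zeta \psi_x, 0)$ we have, by \eqref{Sob},
\[
\|\dv X\|_1 \leq C \int_R \big( |\psi_{xx}| + |\psi_x| \big) \leq C d^{1/2} N.
\]
Thus \eqref{near2} follows from \eqref{X}.

To prove \eqref{near4}, we introduce on $R$ the vector field
\[
V = (V_1, V_2) = \Big( \psi_x, \ \psi_y - \frac{\psi}{y} \Big).
\]
Since $\psi(x, 0) = 0$, we have almost everywhere in $R$
\[
V_1(x,y) = \int_0^y \psi_{xy}(x,r) \, dr, \qquad V_2(x,y) = \frac{1}{y} \int_0^y r \, \psi_{yy}(x,r) \, dr.
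\]
Hence $\|V\|_{L^2(R)} \leq C d N$. Moreover $\nabla V_1 = \nabla \psi_x$ and $\nabla V_2 = \nabla \psi_y - V/y$, so that
\begin{equation} \label{V2}
\|\nabla V\|_{L^2(R)} + \frac{1}{d} \|V\|_{L^2(R)} \leq C N.
\end{equation}
As $d \leq |I|$, we can divide $R$ into rectangles $Q$ whose sides are both comparable to $d$. On each of them the Sobolev inequality reads
\[
\|V\|_{L^4(Q)}^2 \leq C d \Big( \|\nabla V\|_{L^2(Q)}^2 + \frac{1}{d^2} \|V\|_{L^2(Q)}^2 \Big).
\]
Since $\|V\|_{L^4(R)}^2 \leq \sum_Q \|V\|_{L^4(Q)}^2$, it follows that
\begin{equation} \label{V4}
\|V\|_{L^4(R)}^2 \leq C d N^2.
\end{equation}

Now take $X = \zeta |V|^2 V$, which is square integrable because $V \in H^1(R)$. By \eqref{V2} and \eqref{V4},
\[
\|\dv X\|_1 \leq C \int_R |V|^2 \Big( |\nabla V| + \frac{|V|}{d} \Big) \leq C d N^3.
\]
On $R \cap \{|\psi| < s\}$ we have $|\psi/y| \leq 2s/d$. There, by Young's inequality,
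\[
X \cdot \nabla \psi = \zeta \Big( |V|^4 + |V|^2 V_2 \frac{\psi}{y} \Big) \geq \zeta \Big( \frac{1}{2} |V|^4 - \frac{C s^4}{d^4} \Big).
\]
Since $|R| \leq C d$, inequality \eqref{X} yields
\[
\int_P |V|^4 \leq C \big( s \, d \, N^3 + s^4 d^{-3} \big).
\]
Finally, $|\nabla \psi| \leq |V| + s/d$ on $P$, and \eqref{near4} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{inner}]
We apply Lemma \ref{weight} with $\lambda = \lambda_d$ and $m = \max |\varphi| \cdot \max k / d$. The set $B$ is then contained in the set $P$ of Lemma \ref{near} with $s = 2t$. The support of $\lambda_d$ has area at most $Cd$, and
\[
|\partial_x \lambda_d| \leq C d^{-1}, \qquad |\partial_y \lambda_d| \leq C d^{-2}, \qquad |\Delta \lambda_d| \leq C d^{-3}.
\]
Therefore
\[
\|\Delta \lambda_d\|_2 + \frac{\|\nabla \lambda_d\|_4^2}{m} \leq \frac{C}{d^{5/2}} \quad \text{ and } \quad \frac{m N}{t} \leq \frac{C N}{t d}.
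\]
By \eqref{near4},
\[
\frac{m}{t^2} \|\nabla \psi\|_{L^4(B)}^2 \leq C \Big( \frac{N^{3/2}}{t^{3/2} d^{1/2}} + \frac{1}{d^{5/2}} \Big).
\]
Since $u \cdot \nabla \lambda_d = \psi_y \, \partial_x \lambda_d - \psi_x \, \partial_y \lambda_d$, inequalities \eqref{L2} and \eqref{near2} give
\[
\|u \cdot \nabla \lambda_d\|_{L^2(B)} \leq \frac{C}{d} (t N)^{1/2} + \frac{C}{d^2} (t \, d^{1/2} N)^{1/2} \leq \frac{C (t N)^{1/2}}{d^{7/4}}.
\]
Inserting these bounds in Lemma \ref{weight} proves the lemma.
\end{proof}

\section{The side-heated cavity}

We now drop (H1) and (H2) and take $\Omega = (0, \ell) \times (0, 1)$. The thermal boundary conditions are
\begin{equation} \label{side}
T = 0 \ \text{ at } x = 0, \qquad T = 1 \ \text{ at } x = \ell, \qquad T_y = 0 \ \text{ at } y = 0, 1,
\end{equation}
and the velocity satisfies (H3). Weak solutions are defined by \eqref{mom} and \eqref{heat}, with $S$ replaced by the union of the two vertical sides. Here $T_0 = x/\ell$, so that
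\[
\Nus = \ell E \geq 1, \quad \text{ where } E = \int_\Omega |\nabla T|^2.
\]
This problem was formulated by Batchelor \cite{B54}, and boundary layer theory predicts $\Nus \sim \Ra^{1/4}$; see Gill \cite{G}. In this section constants depend only on $\ell$.

The existence of weak solutions and the bound $0 \leq T \leq 1$ follow as in Proposition \ref{basic}. Lemmas \ref{trunc}, \ref{outer} and \ref{weight} remain valid, since their proofs do not involve the thermal boundary conditions. The bound \eqref{PY} is replaced by the following one.

\begin{lem} \label{energy}
Every weak solution with the boundary conditions \eqref{side} satisfies $N^2 \leq C \, \Ra \, E$.
\end{lem}

\begin{proof}
As before, $N^2 = - \Ra \int_\Omega u_2 T$. If $f$ is continuous and piecewise linear with $f(0) = f(1) = 0$, then $\theta = f(T)$ is admissible in \eqref{heat}, and $\int_\Omega f'(T) |\nabla T|^2 = 0$. Let $j \geq 2$. Applying this to $f(r) = \min\{jr, 1\} - r$ and to $r \mapsto f(1-r)$, we get
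\[
j \int_{\{T < 1/j\}} |\nabla T|^2 = j \int_{\{T > 1 - 1/j\}} |\nabla T|^2 = E.
\]
Set $f_j(r) = \min\{jr, \, 1, \, j(1-r)\}$ and $F_j(r) = \int_0^r f_j$. The choice $\theta = y f_j(T)$ in \eqref{heat} gives
\[
\Big| \int_\Omega u_2 F_j(T) \Big| = \Big| \int_\Omega f_j(T) T_y + \int_\Omega y f_j'(T) |\nabla T|^2 \Big| \leq (\ell E)^{1/2} + 2E.
\]
As $j \to \infty$, $F_j(r) \to r$ uniformly on $[0,1]$. Since $\ell E \geq 1$, we conclude that $|\int_\Omega u_2 T| \leq (\ell + 2) E$.
\end{proof}

\begin{thm} \label{cavity}
There exists $c > 0$, depending only on $\ell$, such that, for all $\Ra, \Pra > 0$, every weak solution with the boundary conditions \eqref{side} satisfies
\[
\Nus \geq c \min \big\{ \Ra^{1/4}, \, (\Pra^6 \Ra)^{2/23} \big\}.
\]
\end{thm}

\begin{proof}
We may assume that $\Ra \geq 1$ and $E \leq \Ra$, since otherwise the claim is immediate. Fix $\kappa \in C_c^\infty((0,1))$ with integral one, and set $\Lambda(x,y) = \int_y^1 \kappa$. Then $\{\Lambda, T\} = \kappa(y) T_x$, and this function has integral one by \eqref{side}.

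Let $\varepsilon \in (0, 1/4)$ and $d = \varepsilon/E$, so that $d < \ell/4$. Choose $\zeta \in C_c^\infty((0, \ell))$ with $0 \leq \zeta \leq 1$, $\zeta = 1$ on $[d, \ell - d]$, $|\zeta'| \leq C/d$ and $|\zeta''| \leq C/d^2$. Set $\lambda(x,y) = \zeta(x) \kappa(y)$. For every $t > 0$,
\[
1 = \int_\Omega (1 - h_t) \{\Lambda, T\} + \int_\Omega h_t (1 - \zeta) \kappa \, T_x + \int_\Omega h_t \lambda T_x =: J_1 + J_2 + J_3.
\]
We have $|J_2| \leq C (d E)^{1/2} = C \varepsilon^{1/2}$. We fix $\varepsilon$ so that $|J_2| \leq 1/4$.

By Lemmas \ref{outer} and \ref{energy}, and since $E \geq 1/\ell$,
\[
|J_1| \leq C E^{1/2} \Big( \frac{1}{t} + \frac{(\Ra \, E)^{1/4}}{t^{3/2}} \Big) \leq C \Big( \frac{E}{t} + \frac{\Ra^{1/4} E^{5/4}}{t^{3/2}} \Big).
\]

To estimate $J_3$, let $W$ be the part of $\Omega$ where $x < d$ or $x > \ell - d$. The field $X = (0, \mathbf 1_W \psi_y)$ has divergence $\mathbf 1_W \psi_{yy}$. Hence \eqref{X} gives
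\[
\int_{W \cap \{|\psi| < 2t\}} \psi_y^2 \leq C t \, d^{1/2} N.
\]
Together with \eqref{L2}, this shows that, in the notation of Lemma \ref{weight},
\[
\|u \cdot \nabla \lambda\|_{L^2(B)} \leq C d^{-3/4} (t N)^{1/2}.
\]
Also $\|\Delta \lambda\|_2 + \|\nabla \lambda\|_4^2 \leq C d^{-3/2}$, and $\|\nabla \psi\|_{L^4(B)}^2 \leq C (t N^3)^{1/2}$ by \eqref{L4}. We apply Lemma \ref{weight} with $m = \max |\kappa|$, and insert $d = \varepsilon/E$ and $N \leq C (\Ra \, E)^{1/2}$. This gives
\[
|J_3| \leq C \Big( \frac{E^2}{\Ra^{1/2}} + \frac{E}{t} + \frac{\Ra^{1/4} E^{5/4}}{t^{3/2}} + \frac{E^{3/2} t^{1/2}}{\Pra \, \Ra^{1/4}} \Big).
\]

Now take $t = M \, \Ra^{1/6} E^{5/6}$ with $M \geq 1$. Since $E \leq \Ra$, we have $E/t \leq 1/M$. Therefore
\[
\frac{3}{4} \leq |J_1| + |J_3| \leq \frac{C}{M} + C \Big( \frac{E^2}{\Ra^{1/2}} + \frac{M^{1/2} E^{23/12}}{(\Pra^6 \Ra)^{1/6}} \Big).
\]
Fix $M$ so that $C/M \leq 1/4$. One of the last two terms is then bounded below by a positive constant. Thus $E \geq c \, \Ra^{1/4}$ or $E \geq c \, (\Pra^6 \Ra)^{2/23}$.
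\end{proof}

\end{document}
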